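# Unprovability of nondeterministic circuit lower bounds in strong theories of arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing unprovability results for NP versus coNP concern theories such as $\mathsf{PV}$ and $\mathsf S^1_2$, which prove the totality of easy search problems only. We establish a barrier that applies to every sound theory $T$. If $T$ proves that unsatisfiability, or any other language in $\mathsf{coNE}$, requires super-polynomial nondeterministic circuits *in the worst case*, then the NP search problems provably total in $T$ solve *all of NP on average* in sub-exponential size. In particular, they invert every one-way function.

It follows that $\mathsf{coNE}\subseteq\mathsf{NSIZE}[n^k]$, for a fixed $k$, is consistent with Buss's full hierarchy $\mathsf S_2$ together with all true universal sentences, provided that some NP problem stays sub-exponentially hard on average relative to the search problems of $\mathsf S_2$. For $\mathsf T^1_2$, it suffices that factoring stays hard relative to $\mathsf{PLS}$. We also show that some hypothesis on the search problems of the theory is necessary. For theories with easy search problems no hypothesis is needed, and the argument yields a strengthening of the main theorem of Li and Oliveira (STOC 2023).

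## 1 Introduction

The classical barriers to complexity lower bounds each exclude one style of argument. Natural proofs [RR97], for instance, say nothing about an argument that is not constructive or that applies to few functions. A more robust approach is to fix a formal theory and ask whether it proves the lower bound by *any* argument. Theories of bounded arithmetic are the usual choice, since they formalize a large part of complexity theory [Bus86, Kra95, MP20].

**Unprovability of Lower Bounds.** Building on Krajíček [Kra11] and Pich [Pic15], Pich and Santhanam [PS21] showed that $\mathsf{PV}$ cannot prove that NP is hard on average for co-nondeterministic circuits of sub-exponential size. Li and Oliveira [LO23] extended this to every level of the polynomial hierarchy: the theory $\mathsf T^i_{\mathsf{PV}}$ of all true $\forall\Sigma^b_{i-1}$-sentences cannot strongly separate $\Pi_i$-circuits from $\Sigma_i$-circuits.

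Later work has treated worst-case bounds in intuitionistic $\mathsf S^1_2$ [CLO24] and theories between $\mathsf{PV}$ and $\mathsf S^1_2$ [JT26]. Under a derandomization assumption, Chen, Rothblum and Tell [CRT25] obtained an unprovability result for NP versus coNP in $\mathsf{APC}_1$, which also holds for $\mathsf S^1_2$ (see [KPS26]).

**The Problem of Strong Theories.** In all these results, the theory is too weak to reason freely about the level of the hierarchy being separated. In [LO23], a stronger theory is paid for by moving the lower bound to a higher level. Khaniki, Pich and Sokolov [KPS26] argue that this limits the force of the first-level results as barriers, because $\mathsf{PV}$ and $\mathsf S^1_2$ cannot even prove the totality of a hard NP search problem.

To our knowledge, no result of this kind is known for NP versus coNP in $\mathsf T^1_2$, which has induction for NP predicates. Nor is one known for any level of the hierarchy in $\mathsf S_2=\bigcup_j\mathsf T^j_2$.

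**Our Contributions.** We remove the restriction on the theory.

1. Every proof of a nondeterministic circuit lower bound, in any sound theory, yields an average-case reduction from all of NP to a search problem that the theory proves total. This implication is unconditional.
2. We deduce conditional unprovability results for *worst-case, fixed-polynomial* lower bounds at the *first* level, in $\mathsf T^1_2$, in $\mathsf S_2$, and in the second-order theories $\mathsf U^1_2$ and $\mathsf V^1_2$.

### 1.1 Results

**Theories and Their Search Problems.** Every theory below extends $\mathsf{PV}$. It is *sound* if its first-order arithmetical theorems are true. We write $\mathsf{TFNP}(T)$ for the class of NP search problems whose totality $T$ proves, and $T^+$ for $T$ plus all true universal $\mathsf{PV}$-sentences.

A *solver* for a total search problem is any function $O$ that maps each instance to one of its solutions. An *$O$-circuit* is a Boolean circuit with gates for $O$, no one of which depends on another.

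**Formalization of Lower Bounds.** An *NE-verifier* is a predicate $M(x,y)$ that is decidable in time $2^{O(|x|)}$ and can hold only when $|y|\le 2^{O(|x|)}$. It *accepts* $x$ if $M(x,y)$ holds for some $y$. The usual verifier for SAT is an example. Let

$$\mathsf{Hard}(M,n,s)\ \triangleq\ \forall D\in\mathsf{NSIZE}[s]\ \ \exists x\in\{0,1\}^n\ \ (D\text{ accepts }x\leftrightarrow M\text{ accepts }x).$$

This says that the complement of $L(M)$ has no nondeterministic circuit of size $s$ at length $n$. As in [PS21, LO23], we take $n\in\mathsf{LogLog}$, so the theory may reason about objects of length $2^{O(n)}$. Define

$$\begin{aligned}\mathsf{LB}(M,s,n_0)\ &\triangleq\ \forall n\in\mathsf{LogLog}\ \big(n\ge n_0\to\mathsf{Hard}(M,n,s(n))\big),\\ \mathsf{UB}(M,k)\ &\triangleq\ \exists a\ \forall N\ge a\ \ \neg\mathsf{Hard}\big(M,\|N\|,\|N\|^k\big).\end{aligned}$$

Here $\|N\|$ is the length of the length of $N$. Size bounds are computable in time $2^{O(n)}$ and satisfy $s(n)\le 2^n$ for $n\ge n_0$. The set of all sentences $\mathsf{UB}(M,k)$ expresses $\mathsf{coNE}\subseteq\mathsf{NSIZE}[n^k]$.

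**Average-Case Search.** A *distributional problem* $(R,S)$ consists of polynomial-size families of samplers $S_m$ and verifiers $R_m(u,w)$. A circuit $A$ *solves it at index $m$* if

$$\Pr_{u\sim S_m}\big[\exists w\,R_m(u,w)\ \text{ and }\ \neg R_m(u,A(u))\big]\le 1/m.$$

Examples include inverting a one-way function and factoring a random RSA modulus.

**Theorem 1.1 (Main Theorem).** *Let $T$ be sound, and suppose that $T\vdash\mathsf{LB}(M,s,n_0)$. Then there are $Q\in\mathsf{TFNP}(T)$ and a constant $c$ with the following property. For every distributional problem $(R,S)$, every solver $O$ for $Q$, and all $m\ge2$ and $n\ge n_0$ with*
$$(mn)^e\le s(n),$$
*some $O$-circuit of size $2^{cn}$ solves $(R,S)$ at index $m$. The constant $e$ depends only on $(R,S)$.*

A provable bound $2^{\Omega(n)}$ therefore gives $O$-circuits of polynomial size in $m$. A bound $2^{n^{\Omega(1)}}$ gives quasi-polynomial size, and a bound $n^{\omega(1)}$ gives size $2^{m^{o(1)}}$.

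**Definition 1.2.** A distributional problem *resists* a class $\mathcal C\subseteq\mathsf{TFNP}$ if there is $\varepsilon>0$ for which the following holds. Every $Q\in\mathcal C$ has a solver $O$ such that, for infinitely many $m$, no $O$-circuit of size $2^{m^\varepsilon}$ solves the problem at index $m$.

The next result applies to *bounded* theories, meaning those that obey Parikh's theorem (Section 2.2). These include $\mathsf T^j_2$, $\mathsf S_2$, $\mathsf U^1_2$ and $\mathsf V^1_2$.

**Theorem 1.3 (Consistency of Upper Bounds).** *Let $T$ be a sound bounded theory. If some distributional problem resists $\mathsf{TFNP}(T)$, then there is $k$ such that*
$$T^+\ \cup\ \{\mathsf{UB}(M,k): M\text{ an NE-verifier}\}$$
*is consistent. If in addition $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathsf{poly}$, then $\mathsf{UB}(\mathrm{SAT},k)$ is independent of $T^+$.*

For the standard theories, $\mathsf{TFNP}(T)$ has a known complete problem $Q_T$.

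| Theory $T$ | Problem $Q_T$ |
|---|---|
| $\mathsf T^1_2$ | any $\mathsf{PLS}$-complete problem [BK94] |
| $\mathsf T^j_2$ | game induction $\mathrm{GI}_j$ [ST11] |
| $\mathsf U^1_2$ | linear local improvement [KNT11, BB14] |
| $\mathsf V^1_2$ | local improvement [KNT11] |

**Corollary 1.4.** *Let $T$ be a theory in the table, and suppose that $T^+\vdash\neg\mathsf{UB}(\mathrm{SAT},k)$ for every $k$. Then for every solver $O$ for $Q_T$ and every $\varepsilon>0$, every distributional problem is solved at all large indices $m$ by $O$-circuits of size $2^{m^\varepsilon}$.*

Thus, if $\mathsf T^1_2$ proves $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathsf{poly}$ in this form, then local search factors RSA moduli and inverts every one-way function in sub-exponential size. It also solves all samplable instances of $\mathsf{PPP}$ and $\mathsf{PPA}$ on average. If $\mathsf T^j_2$ proves the separation, then the NP search problems of Buss's hierarchy collapse to level $j$ in the same average-case sense.

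**An Unconditional Consequence.** When the search problems of the theory are easy, the reduction contradicts an average-case lower bound directly. Let $\mathcal F_i$ be the class of total functions of polynomial growth whose graph is in $\Sigma^p_i$. Let $\mathsf W^i$ have a symbol for each such function and the following axioms:

- all true universal sentences;
- length induction for bounded existential formulas;
- the dual weak pigeonhole principle, with parameters, for every function in $\mathcal F_i$.

This theory contains $\mathsf T^i_{\mathsf{PV}}$ and $\Sigma^b_i$ length induction. Already $\mathsf W^1$ contains $\mathsf S^1_2$ and $\mathsf{APC}_1$, and has a symbol for factoring.

The sentence $\mathsf{LB}^i(s_1,s_2,\mu,n_0)$ of [LO23] states that for each $n\ge n_0$ in $\mathsf{LogLog}$, some $\Pi_i$-circuit of size $s_1(n)$ differs on at least $\mu(n)$ inputs from every $\Sigma_i$-circuit of size $s_2(n)$.

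**Theorem 1.5.** *For all $i,d\ge1$, all $n_0$, and all rational $\delta\in(0,1)$,*
$$\mathsf W^i\nvdash\mathsf{LB}^i\big(n^d,\,2^{n^\delta},\,2^n/n,\,n_0\big).$$

The main theorem of [LO23] is the same statement for the subtheory $\mathsf T^i_{\mathsf{PV}}$.

**Remark 1.6 (Scope of the Results).** We do not obtain unconditional unprovability in $\mathsf T^1_2$ or above. Proposition 5.2 shows that doing so for $(\mathsf T^1_2)^+$ would derive $\mathsf{PLS}\neq\mathsf{TFNP}$ from a circuit lower bound. We prove nothing about deterministic circuits. The upper bounds in Theorem 1.3 are non-uniform and cover the lengths in $\mathsf{LogLog}$, rather than all lengths in the model.

The resistance hypothesis is not a standard assumption, and it becomes bolder as $T$ grows. By Theorem 1.1, it fails for any sound theory with a super-polynomial lower bound as an axiom. The available evidence for it comes from black-box results:

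- $\mathsf{PPP}$ does not reduce to $\mathsf{PLS}$ in the black-box setting [BM04].
- $\mathsf{PWPP}$ and $\mathsf{PPA}$ do not reduce to $\mathsf{PLS}$ in the random oracle model under public-coin reductions [FGG+26]. Our reduction uses private coins, a case left open there.
- It is conjectured that no black-box reduction inverts one-way functions using a solver for a total search problem [FGH+24].

### 1.2 Techniques

**The Refuter as a Forger.** Consider a digital signature scheme for $n$-bit messages. Let $D$ be the nondeterministic circuit that guesses a signature on $x$ and verifies it. This circuit is small and accepts every input, so it certainly fails to compute the complement of $L(M)$.

Exhibiting the failure is another matter. Suppose we are given an $M$-witness for every $x\in L(M)$ and a signature on every $x\notin L(M)$. Then $D$ appears correct on every input. The only way to expose it is to forge a signature on some $x\in L(M)$. A theory that proves the lower bound therefore proves that this forging task is total.

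**Removing the Bound on Rounds.** In [Kra11, PS21, LO23], a student extracted from the proof is used to *predict a bit*. The analysis guesses the student's whole sequence of queries, which limits the number of rounds and hence the theory. Here all $2^n$ answers are supplied at once, and the output is a *verifiable witness*. Only its position has to be guessed. This needs neither a student–teacher game nor hardness amplification for decision problems.

**Signatures from Any Hard Problem.** We do not assume one-way functions, and the signer need not be efficient. A Nisan–Wigderson design assigns a list of random instances to each message. A signature consists of witnesses for nearly all the solvable instances on the list. Small intersections in the design let us tabulate the signatures on all other messages. A direct product argument then turns a rare forgery into a circuit that solves almost every solvable instance.

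**Sources of the Ideas.** The use of a design to tabulate witnesses is due to Krajíček [Kra11]. Cryptographic unprovability through witnessing goes back to Krajíček and Pudlák [KP98]. Refuters are studied in [CJSW21, CLO24].

The closest complexity-theoretic result is that of Hubáček, Naor and Yogev [HNY17], who use a nondeterministic circuit lower bound to turn an average-case hard NP problem into a total one. We instead reduce directly to the refutation problem of an *arbitrary* lower bound, so the theory need not formalize any derandomization. Demanding nearly the expected number of witnesses is an idea of Feigenbaum and Fortnow [FF93]. Our direct product step is a simple case of those in [IJK09].

### 1.3 Organization

- Section 2 fixes conventions and states the tools that we use.
- Section 3 turns a lower bound into a total search problem.
- Section 4 shows that this problem solves NP on average, and proves Theorem 1.1.
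- Section 5 proves the unprovability results and a partial converse.
- Appendix A contains a reduction to the uniform distribution.

## 2 Preliminaries

### 2.1 Complexity theory

Circuits have fan-in at most two. Size counts all gates, including inputs and constants, so hard-wiring an input does not change the size. An oracle gate contributes its number of wires.

A $\Sigma_i$-circuit $D$ accepts $x$ if $\exists z_1\forall z_2\cdots D(x,z_1,\dots,z_i)=1$, and $\Pi_i$-circuits are defined dually. We write $D(x,z)$ for the $\Pi_{i-1}$ predicate obtained by fixing $z_1=z$. A $\Pi_0$-circuit is an ordinary circuit.

A *$\Sigma_i$-verifier* is defined like an NE-verifier, except that $M(x,y)$ is a $\Pi^b_{i-1}$ predicate of $(1^{2^{|x|}},x,y)$. We write $\mathsf{LB}_i(M,s,n_0)$ for the sentence $\mathsf{LB}$ with such a verifier and with $\Sigma_i$-circuits. The case $i>1$ is needed only for Theorem 1.5.

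For a $\Pi_{i-1}$-circuit $V(u,w)$, call $u$ *solvable* if $V(u,w)$ holds for some $w$. A circuit $A$ *solves $V$ with error $\varepsilon$* if, for uniformly random $u$, the probability that $u$ is solvable and $V(u,A(u))$ fails is at most $\varepsilon$.

The following form of the Impagliazzo–Levin theorem [IL90] is proved in Appendix A.

**Lemma 2.1.** *For every distributional problem $(R,S)$ and every $m$, there are a circuit $V$ of size $\mathrm{poly}(m)$ and $\varepsilon=1/\mathrm{poly}(m)$ with the following property. If an $O$-circuit $A$ solves $V$ with error $\varepsilon$, then an $O$-circuit of size $\mathrm{poly}(m)\cdot|A|$ solves $(R,S)$ at index $m$.*

### 2.2 Logic and bounded arithmetic

Call $T$ *bounded* if, whenever $T\vdash\forall a\exists b\,\varphi(a,b)$ for a bounded first-order formula $\varphi$, there is a term $t$ with $T\vdash\forall a\exists b\le t(a)\,\varphi(a,b)$. By Parikh's theorem, every theory axiomatized by bounded formulas has this property. So do $\mathsf U^1_2$ and $\mathsf V^1_2$ [Bus86, Kra95].

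**Lemma 2.2.** *Let $T$ be sound and bounded. Then $T^+$ is sound and bounded. Moreover, every $Q'\in\mathsf{TFNP}(T^+)$ many-one reduces to some $Q\in\mathsf{TFNP}(T)$.*

*Proof.* Soundness is clear. Suppose that $T^+\vdash\forall a\exists b\,\varphi(a,b)$, and combine the true universal axioms used into one sentence $\forall v\,\theta(v)$. Then $T\vdash\forall a\exists b,v\,(\varphi(a,b)\vee\neg\theta(v))$. Since $T$ is bounded, a term bounds $b$ and $v$. This shows that $T^+$ is bounded.

If $\varphi$ defines $Q'$, the bounded disjunction defines a problem $Q\in\mathsf{TFNP}(T)$. Since $\theta$ is always true, every solution $(b,v)$ of $Q$ gives a solution $b$ of $Q'$. ∎

For Theorem 1.5 we use two known results.

**Fact 2.3** (Wilkie's witnessing theorem, in relativized form; see [Kra95, Section 7.3] and [Tha02]). *Let $\vec F$ be oracle function symbols of polynomial growth, and let $\varphi$ be an open $\mathsf{PV}(\vec F)$-formula. Suppose that*
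$$\mathsf S^1_2(\vec F)+\mathsf{dWPHP}(\mathsf{PV}(\vec F))\vdash\forall a\exists b\,\varphi(a,b).$$
*Then a probabilistic polynomial-time algorithm with oracle $\vec F$, given any $a$, finds such a $b$ with probability at least $2/3$.*

**Fact 2.4** ([LO23, Section 2]). *The true universal theory of the functions in $\mathsf{FP}^{\Sigma^p_{i-1}}$ contains $\mathsf T^i_{\mathsf{PV}}$. It proves each $\Pi^b_{i-1}$-formula equivalent to an open formula.*

### 2.3 Nisan–Wigderson designs

We use the polynomial design of [NW94]. Given $r,n\ge1$, let $\mathbb F$ be a field of characteristic two with $r\le|\mathbb F|\le2r$. Fix $E\subseteq\mathbb F$ with $|E|=r$. For $x\in\{0,1\}^n$, put
$$p_x(Z)=\sum_{j=1}^n x_jZ^{j-1},\qquad J_x=\{(a,p_x(a)):a\in E\}\subseteq E\times\mathbb F.$$
Then $|J_x|=r$, and $|J_x\cap J_{x'}|<n$ whenever $x\ne x'$. Given $x$ and $K\in\{0,1\}^{E\times\mathbb F}$, a circuit of size $\mathrm{poly}(r,n)$ computes the $r$-bit string $K|_{J_x}$.

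## 3 Witnessing Lower Bounds by Total Search Problems

**Definition 3.1.** An instance of $\mathsf{Ref}_i(M,s,n_0)$ is a triple $(1^{2^n},D,W)$ in which:

- $n\ge n_0$;
- $D$ is a $\Sigma_i$-circuit with $n$ inputs and size at most $s(n)$;
- $W=(W_x)_{x\in\{0,1\}^n}$ is a table of strings.

A solution is either

- **(a)** an input $x$ such that neither $M(x,W_x)$ nor $D(x,W_x)$ holds, or
- **(b)** a triple $(x,y,z)$ such that both $M(x,y)$ and $D(x,z)$ hold.

Malformed instances have the solution $0$.

Solutions have length polynomial in that of the instance. They can be checked in polynomial time with a $\Sigma^p_{i-1}$ oracle. In particular, $\mathsf{Ref}_1$ is an NP search problem.

**Lemma 3.2.** *Over $\mathsf{PV}$, the sentence $\mathsf{LB}_i(M,s,n_0)$ implies that $\mathsf{Ref}_i(M,s,n_0)$ is total.*

*Proof.* Given a well-formed instance, the lower bound supplies an $x$ that $M$ and $D$ either both accept or both reject. In the first case their witnesses form a solution of type (b). In the second case $x$ is a solution of type (a). ∎

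Next, we reduce infinitely-often lower bounds to almost-everywhere ones.

**Lemma 3.3.** *Let $T$ be sound and bounded, and let $k\ge2$. Suppose that $T^+\cup\{\mathsf{UB}(M,k):M\}$ is inconsistent. Then $T^+\vdash\mathsf{LB}(M,n^{k-1},n_0)$ for some NE-verifier $M$ and some $n_0$.*

*Proof.* By compactness, there are $M_1,\dots,M_q$ such that
$$T^+\vdash\forall a\ \exists N\ge a\ \bigvee_{j\le q}\mathsf{Hard}\big(M_j,\|N\|,\|N\|^k\big).$$
By Lemma 2.2, $N$ is provably bounded by a term in $a$. Hence there is a constant $c$ such that $T^+$ proves the following: for every large $h\in\mathsf{LogLog}$, there are $j\le q$ and $h'\in[h,ch]$ with $\mathsf{Hard}(M_j,h',h'^k)$.

Let $e_j$ be the $j$-th unit vector of length $q$. Let $M$ run $M_j$ on $x$ when its input has the form $e_j\,x\,1\,0\cdots0$, and reject otherwise.

We argue in $T^+$. Let $n\in\mathsf{LogLog}$ be at least a suitable constant $n_0$, and put $h=\lfloor(n-q-1)/c\rfloor$. Then $n^{k-1}\le h^k$. Take $j$ and $h'$ as above.

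Let $D$ have $n$ inputs and size at most $n^{k-1}$. Hard-wire $e_j$ and the padding into $D$ to obtain a circuit with $h'$ inputs and size at most $h'^k$. An input on which this circuit agrees with $M_j$ extends to one on which $D$ agrees with $M$. The facts about arithmetic and hard-wiring used here are true universal sentences, and so they are axioms of $T^+$. ∎

## 4 Solving NP on Average with a Refuter

**Lemma 4.1.** *For each $i\ge1$ there is a constant $b$ for which the following holds. Let $O$ be a solver for $\mathsf{Ref}_i(M,s,n_0)$. Let $V$ be a $\Pi_{i-1}$-circuit of size $v\ge2$, let $0<\varepsilon\le1/2$, and let $n\ge n_0$ satisfy*
$$(vn/\varepsilon)^b\le s(n).$$
*Then $V$ is solved with error $\varepsilon$ by an $O$-circuit of size $2^{O(n)}$, which may also use $\Sigma^p_{i-1}$ gates if $i>1$. The implied constant depends only on $i$ and $M$.*

Let $u$ range over $\{0,1\}^r$, and let $p$ be the fraction of solvable $u$. If $p\le\varepsilon$ there is nothing to prove, so assume $p>\varepsilon$. Set
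$$t=\lceil2(n+3)/\varepsilon^2\rceil,\qquad\theta=\lceil(p-\varepsilon/2)\,t\rceil.$$
Then
$$\exp(-\varepsilon^2t/2)\le2^{-n-3}.\tag{1}$$
Since $s(n)\le2^n$, the quantities $v$, $r$, $1/\varepsilon$ and $t$ are all $2^{O(n)}$.

### 4.1 The circuit given to the refuter

A *key* is a tuple $K=(K_1,\dots,K_t)$ of strings in $\{0,1\}^{E\times\mathbb F}$. It assigns to each $x\in\{0,1\}^n$ the instances
$$u_{x,j}=K_j|_{J_x}\qquad(j\in[t]).$$
A *signature on $x$* is a tuple $(I,w_1,\dots,w_t)$ such that $I\subseteq[t]$, $|I|\ge\theta$, and $V(u_{x,j},w_j)$ holds for every $j\in I$.

Let $D_K$ be the circuit that has $K$ hard-wired, guesses a signature on its input, and checks it. The $t$ copies of $V$ use disjoint quantified variables, so their quantifier blocks can be merged. Thus $D_K$ is a $\Sigma_i$-circuit. Its size is $\mathrm{poly}(v,n,1/\varepsilon)$, which is at most $s(n)$ for a suitable $b$.

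Call $K$ *complete* if every $x$ has a signature.

**Claim 4.2.** *A uniformly random key is complete with probability at least $7/8$.*

*Proof.* For fixed $x$, the strings $u_{x,1},\dots,u_{x,t}$ are independent and uniform. By Hoeffding's inequality and (1), fewer than $(p-\varepsilon/2)t$ of them are solvable with probability at most $2^{-n-3}$. Take a union bound over $x$. ∎

### 4.2 From a solver to a direct product algorithm

Let $L=L(M)\cap\{0,1\}^n$. Define a table $W^K$ as follows.

- For $x\in L$, let $W^K_x$ be the least $y$ such that $M(x,y)$ holds. This entry does not depend on $K$.
- For $x\notin L$, let $W^K_x=(I,w_1,\dots,w_t)$. Here $I$ is the set of $j$ for which $u_{x,j}$ is solvable. The string $w_j$ is the least witness for $u_{x,j}$ if $j\in I$, and is all zeros otherwise.

**Claim 4.3.** *There is a circuit $B$ of size $2^{O(n)}$, with one $O$-gate, that has the following property. On independent uniform inputs $u_1,\dots,u_t$, it outputs $w_1,\dots,w_t$ such that*
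$$\Pr\big[V(u_j,w_j)\text{ holds for at least }\theta\text{ indices }j\big]\ge2^{-n-1}.$$

*Proof.* If $K$ is complete, the instance $(1^{2^n},D_K,W^K)$ has no solution of type (a). So $O$ returns a solution $(x,y,z)$ of type (b), in which $x\in L$ and $z$ is a signature on $x$.

By Claim 4.2 and averaging, there is $x^*\in L$ such that $O$ returns a signature on $x^*$ with probability at least $\frac78\cdot2^{-n}\ge2^{-n-1}$ over $K$. By averaging again, we can fix the bits of every $K_j$ outside $J_{x^*}$ without decreasing this probability. The remaining bits form the independent uniform strings $u_j=u_{x^*,j}$.

It remains to compute $(D_K,W^K)$ from $u_1,\dots,u_t$. The description of $D_K$ is obtained by substituting these bits for constants. The entries for $x\in L$ are fixed strings of length $2^{O(n)}$.

If $x\notin L$, then $x\ne x^*$, so $u_{x,j}$ depends on fewer than $n$ bits of $u_j$. The bit "$j\in I$" and the string $w_j$ in $W^K_x$ can therefore be read from a hard-wired table with at most $2^n$ rows. There are at most $2^nt$ such tables, and their total size is $2^{O(n)}$.

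The circuit $B$ builds this instance and applies $O$. It outputs the witnesses in the returned signature, or zeros if the answer has another form. ∎

### 4.3 From the direct product to a single instance

*Proof of Lemma 4.1.* A *trial on $u$* consists of the following steps. Choose $j\in[t]$ uniformly, set $u_j=u$, choose the other inputs uniformly, and take the $j$-th output of $B$. Let $q(u)$ be the probability that this output is a witness for $u$. Put
$$\gamma=2^{-n-3}/t,\qquad G=\{u:q(u)\ge\gamma\}.$$
Every member of $G$ is solvable.

We claim that $G$ has density at least $p-\varepsilon$. Suppose otherwise. Whenever $B$ solves at least $\theta$ of its inputs, one of the following events occurs.

1. At least $\theta$ of the $u_j$ lie in $G$. By Hoeffding's inequality and (1), this has probability at most $2^{-n-3}$.
2. $B$ solves some $u_j\notin G$. By a union bound, this has probability at most
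$$t\cdot\mathbb E_u\big[\mathbf 1_{u\notin G}\,q(u)\big]\le t\gamma=2^{-n-3}.$$

The total is at most $2^{-n-2}$, which contradicts Claim 4.3.

Now run $\lceil(r+1)/\gamma\rceil$ independent trials in parallel, and output a candidate that passes $V$, if there is one. For each $u\in G$, the failure probability is at most $e^{-(r+1)}<2^{-r}$. Hence some fixed choice of the random bits works for all $u\in G$.

The resulting $O$-circuit has size $2^{O(n)}$. The solvable inputs that it misses lie outside $G$, so they have density at most $\varepsilon$. ∎

### 4.4 Proof of Theorem 1.1

Take $Q=\mathsf{Ref}_1(M,s,n_0)$. By Lemma 3.2, $Q\in\mathsf{TFNP}(T)$. By soundness, $Q$ is total.

Given $(R,S)$ and $m\ge 2$, let $V$ and $\varepsilon\le1/2$ be as in Lemma 2.1, and let $v$ be the size of $V$. Choose $e$, depending only on $(R,S)$, so that $(mn)^e$ bounds both $(vn/\varepsilon)^b$ and the polynomial overhead in Lemma 2.1.

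Suppose that $(mn)^e\le s(n)$. Lemma 4.1 gives an $O$-circuit of size $2^{O(n)}$ that solves $V$ with error $\varepsilon$. Lemma 2.1 turns it into an $O$-circuit for $(R,S)$. This increases the size by a factor of at most $s(n)\le2^n$. ∎

## 5 Unprovability of Lower Bounds in Bounded Arithmetic

### 5.1 Worst-case lower bounds in strong theories

**Lemma 5.1.** *For every distributional problem $(R,S)$ and every $\varepsilon>0$, there is $k$ for which the following holds. Let $T$ be sound and bounded, and suppose that $T^+\cup\{\mathsf{UB}(M,k):M\}$ is inconsistent. Then there is $Q\in\mathsf{TFNP}(T)$ such that, for every solver $O$ for $Q$ and all large $m$, some $O$-circuit of size $2^{m^\varepsilon}$ solves $(R,S)$ at index $m$.*

*Proof.* Let $e$ be the constant of Theorem 1.1 for $(R,S)$, and put $k=\lceil2e/\varepsilon+e\rceil+1$. By Lemma 3.3, $T^+\vdash\mathsf{LB}(M,n^{k-1},n_0)$ for some $M$ and $n_0$. We may increase $n_0$ so that $n^{k-1}\le2^n$ for $n\ge n_0$.

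Theorem 1.1 gives a problem $Q'\in\mathsf{TFNP}(T^+)$. By Lemma 2.2, $Q'$ reduces to some $Q\in\mathsf{TFNP}(T)$. Any solver $O$ for $Q$ therefore yields a solver for $Q'$ with polynomial overhead.

For large $m$, take $n=\lceil m^{\varepsilon/2}\rceil$. Then $n\ge n_0$ and
$$(mn)^e\le n^{2e/\varepsilon+e}\le n^{k-1}.$$
We obtain an $O$-circuit of size $2^{O(n)}\le2^{m^\varepsilon}$ that solves $(R,S)$ at index $m$. ∎

*Proof of Theorem 1.3.* Apply Lemma 5.1 to the resisting problem and its constant $\varepsilon$. Inconsistency would contradict Definition 1.2.

If $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathsf{poly}$, then $\mathsf{UB}(\mathrm{SAT},k)$ is false. The sound theory $T^+$ cannot prove it, and by the consistency just shown, $T^+$ cannot refute it. ∎

*Proof of Corollary 1.4.* Apply Lemma 5.1 with $\varepsilon/2$. By the results cited in the table, the problem $Q$ many-one reduces to $Q_T$ in polynomial time. Composing with this reduction gives circuits of size $2^{O(m^{\varepsilon/2})}\le2^{m^\varepsilon}$ for large $m$. ∎

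### 5.2 Why a hypothesis is needed

**Proposition 5.2.** *Let $T\supseteq\mathsf S^1_2$ be sound and bounded. Then $T^+\vdash\mathsf{LB}(M,s,n_0)$ if and only if $\mathsf{Ref}_1(M,s,n_0)$ many-one reduces to a problem in $\mathsf{TFNP}(T)$.*

*In particular, if $\mathsf{LB}(M,s,n_0)$ is true and is unprovable in $T^+$, then some problem in $\mathsf{TFNP}$ does not reduce to any problem in $\mathsf{TFNP}(T)$.*

*Proof.* The forward direction follows from Lemmas 3.2 and 2.2.

Conversely, the correctness of a polynomial-time many-one reduction is a true universal sentence. So $T^+$ proves that $\mathsf{Ref}_1(M,s,n_0)$ is total.

We argue in $T^+$, given $n$ and $D$. Call an entry $W_x$ *valid* if $M(x,W_x)$ or $D(x,W_x)$ holds. By $\Sigma^b_1$ length maximization, which is available in $\mathsf S^1_2$, some table $W$ has the largest possible number of valid entries. Consider a solution for this table.

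If it has type (b), both $M$ and $D$ accept $x$. If it has type (a), neither accepts $x$, since otherwise we could replace $W_x$ by a valid entry. In both cases $\mathsf{Hard}(M,n,s(n))$ is witnessed.

The last assertion follows because a true lower bound makes $\mathsf{Ref}_1(M,s,n_0)$ total. ∎

### 5.3 Proof of Theorem 1.5

Suppose that $\mathsf W^i$ proves $\mathsf{LB}^i(n^d,2^{n^\delta},2^n/n,n_0)$. The theory is sound, so this sentence is true.

**Step 1: A single hard language.** Encode the $\Pi_i$-circuits with $n$ inputs and size at most $n^d$ by strings of length $\lambda(n)$, for an increasing polynomial $\lambda$. On an input of length $\ell$, let $n$ be largest with $n+\lambda(n)\le\ell$. Parse the input as a circuit $C$, a string $x\in\{0,1\}^n$, and padding. Let $M$ be the $\Sigma_i$-verifier that accepts exactly when $C$ rejects $x$.

Let $b$ be the constant of Lemma 4.1, and put $k=\lceil b(2(d+3)/\delta+1)\rceil$. Choose $\ell_0$ so that $\ell\ge\ell_0$ implies $n\ge n_0$ and $\ell^k\le2^{n^\delta}$.

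Then $\mathsf W^i\vdash\mathsf{LB}_i(M,\ell^k,\ell_0)$. Indeed, given $\ell$, take the circuit $C$ that the assumed lower bound supplies at length $n$. Given a circuit $D$ of size at most $\ell^k$, hard-wire $C$ and the padding into $D$. The result differs from $C$ on some $x$. On the corresponding input of length $\ell$, $D$ accepts if and only if $M$ does.

**Step 2: An efficient solver.** By Lemma 3.2 and Fact 2.4, $\mathsf W^i$ proves the totality of $\mathsf{Ref}_i(M,\ell^k,\ell_0)$ in the form $\forall a\exists z\,\varphi(a,z)$ with $\varphi$ open.

This proof uses finitely many symbols $\vec F$ from $\mathcal F_i$ and finitely many true universal axioms. Add the existence of a counterexample to those axioms as a further disjunct, and apply Fact 2.3. No such counterexample exists, so we obtain a probabilistic polynomial-time algorithm with oracle $\vec F$ for the refutation problem.

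Its answers can be checked with the same oracle. Repeating it and fixing the random bits gives a solver $O$ that is computed by polynomial-size circuits with $\vec F$-gates.

**Step 3: The contradiction.** Let $m$ be large, and let $C$ be the hard $\Pi_i$-circuit that the true sentence supplies at length $m$. There is a $\Pi_{i-1}$-circuit $V$ of size $v\le m^{d+1}$ such that $C$ rejects $u$ if and only if $\exists w\,V(u,w)$.

Put $\varepsilon=1/(2m)$ and $\ell=\lceil m^{\delta/2}\rceil$. Then
$$(v\ell/\varepsilon)^b\le(m^{d+3}\ell)^b\le\ell^k.$$
By Lemma 4.1 and Step 2, a circuit $A$ of size $2^{O(\ell)}$, with gates for finitely many fixed functions in $\mathcal F_i$, solves $V$ with error $\varepsilon$.

Consider the circuit that rejects $u$ exactly when $V(u,A(u))$ holds. It differs from $C$ on at most $2^m/(2m)$ inputs. We simulate it by a $\Sigma_i$-circuit that guesses the output of every oracle gate and verifies each guess using the $\Sigma^p_i$ graph of the function. The functions are total and single-valued, so the simulation is exact.

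The resulting $\Sigma_i$-circuit has size $2^{O(\ell)}\le2^{m^\delta}$ and differs from $C$ on fewer than $2^m/m$ inputs. This contradicts the choice of $C$. ∎

## Appendix A. Reduction to the Uniform Distribution

We prove Lemma 2.1 by the hashing argument of [IL90]. Write $S=S_m:\{0,1\}^r\to\{0,1\}^\lambda$ and $R=R_m$. For $u$ in the range of $S$, let $\pi(u)$ be its probability. Let $\kappa(u)\in\{0,\dots,r\}$ satisfy
$$2^{-\kappa(u)}\le\pi(u)<2^{1-\kappa(u)}.$$

**The Problem $V$.** An instance consists of a number $\kappa$ of $\beta=\lceil\log_2(r+1)\rceil$ bits, matrices $H\in\mathbb F_2^{(r+2)\times\lambda}$ and $G\in\mathbb F_2^{r\times r}$, and vectors $h\in\mathbb F_2^{r+2}$ and $g\in\mathbb F_2^r$.

For $\kappa\le r$, say that $\rho\in\{0,1\}^r$ *matches* the instance if both of the following hold:

- $G\rho$ and $g$ agree on their first $r-\kappa$ coordinates;
- $H\,S(\rho)$ and $h$ agree on their first $\kappa+2$ coordinates.

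A witness is a pair $(\rho,w)$ such that $\rho$ matches and $R(S(\rho),w)$ holds. Instances with $\kappa>r$ have no witness. Put $\varepsilon=1/(128(r+1)m)$, and let $A$ solve $V$ with error $\varepsilon$.

**Queries.** A *query for $(u,\kappa)$* is a uniformly random instance with the given $\kappa$, conditioned on $h$ agreeing with $Hu$ on the first $\kappa+2$ coordinates. Call an instance *good for $u$* if some $\rho$ matches it and every matching $\rho$ has $S(\rho)=u$. An instance is good for at most one $u$.

Consider a query for $(u,\kappa(u))$. The number of matching $\rho\in S^{-1}(u)$ is a sum of pairwise independent indicators with mean $\nu=2^{\kappa(u)}\pi(u)\ge1$. By the second moment method, it is positive with probability at least $\nu/(1+\nu)\ge1/2$.

The expected number of matching $\rho\notin S^{-1}(u)$ is at most
$$2^r\cdot2^{-(r-\kappa(u))}\cdot2^{-(\kappa(u)+2)}=1/4.$$
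So the query is good for $u$ with probability at least $1/4$.

**Analysis.** Call $u$ *bad* if it has an $R$-witness and, with probability at least $1/8$, the query for $(u,\kappa(u))$ is good for $u$ while $A$ fails on it. These queries are solvable instances of $V$, and they form disjoint sets for distinct $u$. Therefore
$$\varepsilon\ \ge\sum_{u\text{ bad}}2^{-\beta}\cdot2^{-\kappa(u)-2}\cdot\frac18\ \ge\ \frac{1}{128(r+1)}\sum_{u\text{ bad}}\pi(u).$$
Hence the bad instances have total probability at most $1/m$.

If $u$ has a witness and is not bad, then running $A$ on a query for $(u,\kappa(u))$ yields an $R$-witness for $u$ with probability at least $1/8$. Make $8(\lambda+1)$ independent queries for every $\kappa\le r$, in parallel, and output a verified witness. For each such $u$, the failure probability is below $2^{-\lambda}$, so one choice of the random bits works for all of them. The resulting $O$-circuit has size $\mathrm{poly}(m)\cdot|A|$. ∎
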